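# A short proof of Panzer's theorem on Speyer's polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panzer proved that Speyer's polynomial satisfies $g_M'(-1)=(-1)^{c(M)-1}c(M)$ for every graphic or cographic matroid $M$ without loops or coloops, where $c(M)$ is the number of components. We give a short proof. A double count over vertices evaluates a certain sum $\Phi(M)$ for graphs. Because series–parallel matroids are graphic, the same count also identifies $\Phi(M)$ with $\pm g_M'(-1)$ for all matroids without loops or coloops. We also obtain short proofs of Panzer's two identities for Crapo's $\beta$ invariant, and extend his identity for $k$-connected graphs to all graphs with more than $k$ vertices.

## 1. Introduction

Let $M$ be a matroid on $E$ with rank function $r$, nullity $\ell(A)=|A|-r(A)$, and $c(M)$ connected components. For $A\subseteq E$, write $c(A)=c(M|A)$, and let $\beta(A)=(-1)^{r(A)}\sum_{B\subseteq A}(-1)^{|B|}r(B)$ be Crapo's invariant [3] of $M|A$. Put

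$$
b(A)=(-1)^{\ell(A)}\beta(A)=\sum_{B\subseteq A}(-1)^{|A\setminus B|}r(B),
\qquad
\Phi(M)=\sum_{A\subseteq E}b(A)\,r(A).
$$

Let $P(M)\subset\mathbb R^E$ be the base polytope, $P^\circ(M)$ its relative interior, and $[M]$ the indicator function of $P^\circ(M)$. A function $f$ of matroids is *covaluative* if every integer relation $\sum a_i[M_i]=0$ implies $\sum a_if(M_i)=0$; see [6, §2.3]. A matroid is *series–parallel* if it arises from $U_{1,2}$ by series and parallel extensions. Let $\mathcal S$ be the class of direct sums of series–parallel matroids. Its members are graphic and have no loops or coloops.

Speyer's polynomial [12, 9] is the unique covaluative invariant that vanishes on matroids with a loop or coloop and satisfies

$$
g_N(t)=t^{c(N)}\qquad\text{for }N\in\mathcal S.
$$

This characterization [7, Theorem 9.15] is also the definition that Panzer uses [11, §3].

For a graph $G=(V,E)$, let $\kappa(G)$ be its number of connected components, so that its cycle matroid has rank $r(G)=|V|-\kappa(G)$.

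**Theorem** (Panzer [11, Theorem 1.8, Proposition 1.5, Theorems 1.1 and 1.2]).

**(A)** *If $M$ is graphic or cographic and has no loops or coloops, then*
$$g_M'(-1)=(-1)^{c(M)-1}c(M).$$

**(B)** *If $M$ is any matroid without loops or coloops, then*
$$g_M'(-1)=(-1)^{c(M)-1}\Phi(M).$$

**(C)** *If $M$ is graphic or cographic and $|E|\ge2$, then*
$$\beta(E)\,r(E)=(-1)^{r(E)}\sum_{A\subseteq E}(-1)^{|A|}c(A).$$

**(D)** *If $k\ge1$ and $G=(V,E)$ is a $k$-connected graph without loops, then*
$$(-1)^{k+1}\sum_{A\subseteq E}b(A)\binom{r(A)}{k}=1+\sum_{Y\subseteq V,\ |Y|=k}\bigl(\kappa(G-Y)-1\bigr).$$

### Previous proofs

To my knowledge, Panzer's proofs are the only ones in the literature. He obtains (A) from two separate computations.

- For (B), he expands $M$ in Schubert matroids indexed by chains of cyclic flats, and factors the Möbius function of the lattice of chains. He then evaluates each term by Ferroni's Delannoy path formula [6], resums, and applies Crapo's closure theorem twice [11, §§3.1–3.3].
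- For (C), he uses Elser's identity for the nuclei of a graph, a formula for $\beta$ in terms of nuclei, Harary's count of blocks, and cancellations in a fourfold sum [11, §2].

He proves (D) by a third computation, with two further cancellation arguments.

### What is new

The contribution is a proof that uses none of these tools. The main observation is that **(B) follows from the graph identity**. Both sides of (B) are covaluative, so it suffices to compare them on $\mathcal S$. There $g$ is a monomial and the matroids are graphic. No $g$-polynomial has to be computed.

The graph identity is itself a short double count. The same count gives (C), and gives (D) in a more general form that needs no connectivity hypothesis (Proposition 4).

Some ingredients are borrowed.

- Reading $r(A)+1$ as a number of vertices is the first step of Panzer's proof of (D). The short duality calculation in Lemma 1 is also his.
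- Identity (1) below is, in dual form, the one behind the signed Minkowski decomposition of Ardila, Benedetti and Doker [1].
- Lemma 2 uses the method of Ardila, Fink and Rincón [2].
- Lemma 3 is the known reason why the definition above determines $g$. It is due to Ferroni and Schröter [7], building on Derksen and Fink [4].

All of these are proved below.

### Standard facts used

Besides the definition of $g$ and elementary matroid theory, we use two standard facts. Write $x(S)=\sum_{e\in S}x_e$.

- **Base polytopes** (see [5, §2]). We have $P(M)=\{x: x(E)=r(E),\ x(S)\le r(S)\text{ for all }S\subseteq E\}$. This polytope has dimension $|E|-c(M)$, and its faces are base polytopes.
- **Euler characteristic** (see [10, §5.2]). On the span of the indicator functions of polytopes there is a linear functional $\chi$ that takes the value $(-1)^d$ on the relative interior of every $d$-dimensional polytope.

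## 2. Proof of (A) and (B)

By Möbius inversion,

$$
r(X)=\sum_{A\subseteq X}b(A)\qquad\text{for all }X\subseteq E. \tag{1}
$$

Also, $b(A)=0$ unless $M|A$ is nonempty and connected. Indeed, suppose $M|A=M|A_1\oplus M|A_2$ with both parts nonempty. Then $r(B)=r(B\cap A_1)+r(B\cap A_2)$ for $B\subseteq A$. Each term ignores some element of $A$, so its alternating sum vanishes. In particular, $\Phi$ is additive over direct sums.

For an edge set $A$ of a graph $G$, let $V(A)$ be the set of its endpoints. If $b(A)\ne0$, then $(V(A),A)$ is a connected graph, so

$$
r(A)=|V(A)|-1. \tag{2}
$$

Let $\lambda(M)$ denote the number of loops of $M$.

**Lemma 1.** *If $M$ is graphic or cographic, then $\Phi(M)+\lambda(M)=c(M)$.*

*Proof.* Suppose first that $M$ is graphic. Both sides are additive over direct sums, and they agree for a single loop. So we may assume that $M$ is the cycle matroid of a loopless connected graph $G$ with $n\ge2$ vertices and no cut vertex. By (1), for every vertex $v$,

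$$
\sum_{A:\ v\in V(A)}b(A)=r(G)-r(G-v)=(n-1)-(n-2)=1 .
$$

Summing over $v$, and using (2) and (1), we get

$$
\Phi(M)=\sum_A b(A)\,|V(A)|-\sum_A b(A)=n-(n-1)=1 .
$$

For cographic matroids it suffices to show that $\Phi+\lambda$, like $c$, is invariant under duality. The sum $\sum_{B\subseteq A}(-1)^{|A\setminus B|}|B|$ is $1$ if $|A|=1$ and $0$ otherwise. Hence

$$
|E|-\lambda(M)-\Phi(M)=\sum_{B\subseteq A\subseteq E}(-1)^{|A\setminus B|}\,\ell(B)\,r(A).
$$

Index the corresponding sum for $M^*$ by the pairs $E\setminus A\subseteq E\setminus B$. This replaces $\ell(B)r(A)$ by

$$
\bigl(r(E)-r(A)\bigr)\bigl(\ell(E)-\ell(B)\bigr)
=\ell(B)r(A)+r(E)\bigl(\ell(E)-\ell(B)\bigr)-\ell(E)r(A).
$$

In the second term, the alternating sum over $A$ leaves only $B=E$, where the term is zero. In the third, the alternating sum over $B$ leaves only $A=\emptyset$, where the term is zero. So the two sums agree. ∎

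**Lemma 2.** *The function $M\mapsto(-1)^{c(M)}\Phi(M)$ is covaluative.*

*Proof.* Since $\Phi(M)=\sum_{B\subseteq A}(-1)^{|A\setminus B|}r(B)r(A)$, it suffices to treat $(-1)^{c(M)}r(B)r(A)$ for fixed $B\subseteq A\subseteq E$. For integers $0\le i,j<|E|$, let

$$
O_{ij}=\{x\in\mathbb R^E: x(B)>i,\ x(A)>j\}.
$$

On $P(M)$, the functions $x(B)$ and $x(A)$ have maxima $r(B)$ and $r(A)$. Both are attained at one vertex: extend a basis of $B$ to a basis of $A$, and then to a basis of $E$. So the open polyhedron $O_{ij}$ meets $P(M)$ exactly when $i<r(B)$ and $j<r(A)$. In that case $O_{ij}\cap P^\circ(M)$ is the relative interior of a polytope of dimension $|E|-c(M)$. Therefore

$$
(-1)^{|E|-c(M)}\,r(B)\,r(A)=\sum_{i,j}\chi\bigl(\mathbf 1_{O_{ij}}\cdot[M]\bigr),
$$

and the right-hand side is linear in $[M]$. ∎

**Lemma 3.** *If $M$ has no loops or coloops, then $[M]=\sum_i a_i[N_i]$ for some integers $a_i$ and some matroids $N_i\in\mathcal S$ on $E$.*

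A direct proof is in §4. We need no information about the $a_i$ or the $N_i$.

**Proof of (A) and (B).** Write $[M]=\sum a_i[N_i]$ as in Lemma 3. By definition, $g_M(t)=\sum a_it^{c(N_i)}$. Each $N_i$ is graphic and loopless, so Lemmas 1 and 2 give

$$
g_M'(-1)=\sum_i a_i(-1)^{c(N_i)-1}c(N_i)
=\sum_i a_i(-1)^{c(N_i)-1}\Phi(N_i)
=(-1)^{c(M)-1}\Phi(M).
$$

This is (B). If $M$ is itself graphic or cographic, then $\Phi(M)=c(M)$ by Lemma 1, which gives (A). ∎

## 3. Proof of (C) and (D)

This section uses only (1), (2) and Lemma 1.

**Proof of (C).** Restrictions of graphic or cographic matroids are again graphic or cographic. So Lemma 1 gives

$$
c(X)=\lambda(M|X)+\sum_{A\subseteq X}b(A)r(A)\qquad\text{for all }X\subseteq E.
$$

The term $\lambda(M|X)$ is a sum over the singletons in $X$. Since $|E|\ge2$, Möbius inversion yields

$$
\sum_{X\subseteq E}(-1)^{|E\setminus X|}c(X)=b(E)r(E)=(-1)^{|E|-r(E)}\beta(E)r(E),
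$$

which is (C). ∎

In the next statement, loops and multiple edges are allowed.

**Proposition 4.** *Let $G=(V,E)$ be any graph with $n$ vertices, let $1\le k<n$, and put $d(Y)=\kappa(G-Y)-1$ for $Y\subseteq V$. Then*

$$
(-1)^{k+1}\sum_{A\subseteq E}b(A)\binom{r(A)}{k}
=1+\sum_{|Y|\le k}(-1)^{k-|Y|}\binom{n-1-|Y|}{k-|Y|}\,d(Y).
$$

If $G$ is $k$-connected, then $n>k$ and $d(Y)=0$ for $|Y|<k$. So Proposition 4 contains (D).

*Proof.* We use the elementary identity

$$
\sum_{i=0}^{j}(-1)^i\binom mi=(-1)^j\binom{m-1}{j}\qquad(m\ge1,\ j\ge0). \tag{3}
$$

By (1), the sum of $b(A)$ over all $A$ with $V(A)\cap Y=\emptyset$ is $r(G-Y)=n-1-|Y|-d(Y)$. Apply (2) and (3) with $m=|V(A)|$, and then inclusion–exclusion. The left-hand side of the proposition becomes

$$
-\sum_{\substack{S\subseteq V\\|S|\le k}}(-1)^{|S|}\sum_{A:\ S\subseteq V(A)}b(A)
=\sum_{\substack{S\subseteq V\\|S|\le k}}\ \sum_{Y\subseteq S}(-1)^{|S\setminus Y|}\bigl(1-n+|Y|+d(Y)\bigr).
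$$

The constant $1-n$ survives the inner sum only for $S=\emptyset$. The term $|Y|$ survives only for the $n$ singletons $S$, and gives $1$ for each. Together they contribute $1$. The coefficient of $d(Y)$ is given by (3) with $m=n-|Y|$ and $j=k-|Y|$. ∎

## 4. Proof of Lemma 3

Step 1 is the decomposition into "snakes" of Chatelain–Ramírez Alfonsín and Bidkhori; see [6, §3.2]. Formula (4) in Step 2 is a form of an identity of Fink, Shaw and Speyer [8, §7].

**Step 1: cells.** Order the ground set as $1,\dots,n$. A *cell* is a nonempty set of the form

$$
C=\{x\in(0,1)^n:\ x_1+\dots+x_j\in I_j\text{ for all }j\},
$$

where each $I_j$ is $\{a_j\}$ or $(a_j,a_j+1)$ with $a_j\in\mathbb Z$, and $I_n=\{a_n\}$. We claim that every cell is $P^\circ(N)$ for some $N\in\mathcal S$.

We use induction on $n$, starting from the empty direct sum at $n=0$. If $n>0$, then $I_1=(0,1)$, so $n\ge2$. There are three cases.

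- If $I_2=\{1\}$, then $C$ is the product of $P^\circ(U_{1,2})$ and a cell in $x_3,\dots,x_n$. Take the direct sum.
- If $I_2=(0,1)$, then $C=\{x: x_1,x_2>0,\ (x_1+x_2,x_3,\dots,x_n)\in C'\}$ for a cell $C'$. By induction, $C'=P^\circ(N')$ with $N'\in\mathcal S$. Let $N\in\mathcal S$ be the parallel extension that doubles the first element of $N'$. Then
$$P(N)=\{x: x_1,x_2\ge0,\ (x_1+x_2,x_3,\dots,x_n)\in P(N')\},$$
as one sees by splitting each basis that contains that element in the ratio $x_1:x_2$. Hence $C=P^\circ(N)$.
- If $I_2=(1,2)$, apply the map $x\mapsto(1-x_1,\dots,1-x_n)$. It sends $C$ to a cell of the previous type, and it exchanges $P^\circ(N)$ with $P^\circ(N^*)$. The claim follows because $\mathcal S$ is closed under duality.

**Step 2: inclusion–exclusion over chains.** Let $H=\{x\in(0,1)^E: x(E)=r(E)\}$. For a possibly empty chain $\mathcal C$ of subsets of $E$, let

$$
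H_{\mathcal C}=\{x\in H:\ x(S)>r(S)\text{ for all }S\in\mathcal C\}.
$$

Order $E$ so that the members of $\mathcal C$ are initial segments. Since ranks are integers, $H_{\mathcal C}$ is then a disjoint union of cells. We claim that

$$
\mathbf 1_{P(M)\cap H}=\sum_{\mathcal C}(-1)^{|\mathcal C|}\,\mathbf 1_{H_{\mathcal C}}. \tag{4}
$$

Fix $x\in H$, and put $f(S)=x(S)-r(S)$ and $\mathcal V=\{S:f(S)>0\}$. At $x$, the right-hand side of (4) is the signed count of chains in $\mathcal V$. If $x\in P(M)$, then $\mathcal V$ is empty and the count is $1$.

Otherwise, let $T$ maximize $f$, so that $T\in\mathcal V$. For every $S\in\mathcal V$, submodularity of $r$ gives

$$
f(S\cup T)\ge f(S)+f(T)-f(S\cap T)\ge f(S)>0.
$$

Given a chain in $\mathcal V$, let $S$ be its largest member that does not contain $T$, or $S=\emptyset$ if there is none. The set $S\cup T$ lies in $\mathcal V$ and is comparable with every member of the chain. Adding or removing it does not change $S$. This is a sign-reversing involution, so the count is $0$. This proves (4).

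**Step 3: faces.** By Steps 1 and 2, $\mathbf 1_{P(M)\cap H}$ is an integer combination of the $[N]$ with $N\in\mathcal S$. The relative interior of a face $P(M')$ of $P(M)$ lies in $H$ if $M'$ has no loops or coloops, and is disjoint from $H$ otherwise. Thus

$$
\mathbf 1_{P(M)\cap H}=[M]+\sum_{M'}[M'],
$$

where the sum runs over the proper faces $P(M')$ for which $M'$ has no loops or coloops. Lemma 3 follows by induction on $\dim P(M)$. ∎
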